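\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[An explicit pencil of index one]
{An explicit pencil of Enriques surfaces with index one and no section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  One equation in the cubic extension $k(t^{1/3})/k(t)$ gives a short
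  proof of Starr's theorem that a very general Enriques surface is a
  fiber of a pencil with index $1$ and no section.  The same equation
  gives such pencils defined over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

\noindent
This note gives a short proof of the main theorem of \cite{Starr},
recalled below as Theorem~\ref{thm-main}.  The pencil is given by the
formula \eqref{eqn-pencil}, and all its properties are checked from
that formula.

\medskip\noindent
Over the function field of a complex curve, rationally connected
varieties always have rational points \cite{GHS}.  Enriques surfaces
need not.  This was shown in \cite{GHMS}, in answer to a question of
Serre, and Lafon \cite{Lafon} then found an explicit example having no
point even over $\CC((t))$.  A question of Esnault, recorded in
\cite{Starr}, concerns the degrees of closed points on such surfaces.

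\begin{defn} \label{defn-index}
  For a nonempty scheme $X$ of finite type over a field $K$, consider
  the degrees of the finite extensions $F/K$ with
  $X(F)\neq\emptyset$.  Their greatest common divisor is the
  \emph{index} $I(K,X)$, and the least of them is the \emph{minimal
  degree} $M(K,X)$.
\end{defn}

\begin{ques}[Esnault] \label{ques-Esnault}
  For an Enriques surface $X$ over the function field $K$ of a curve,
  does $I(K,X)=1$ force $X(K)\neq\emptyset$?
\end{ques}

\noindent
Even index does occur, by work of Ottem and Suzuki \cite{OS2}.  But
the answer to Question~\ref{ques-Esnault} is no.

\begin{thm}[Starr] \label{thm-main}
  Let $k$ be an algebraically closed field of characteristic
  $\neq 2,3$ and of transcendence degree at least $36$ over its prime
  field, for instance an uncountable one.  Denote $K=k(\PP^1)$.  There
  is a flat, projective morphism $\pi:\mc{X}\rightarrow\PP^1_k$, with
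  generic fiber $X_K$, such that
  \begin{enumerate}
  \item[(i)] $X_K\otimes_K\overline{K}$ is a smooth Enriques surface,
  \item[(ii)] $\pi_*(\omega_\pi^{\otimes 2})\cong\OO_{\PP^1}(6)$,
  \item[(iii)] $I(K,X_K)=1$ and $M(K,X_K)=3$.
  \end{enumerate}
  Any very general Enriques surface over $k$ can be prescribed as a
  fiber of $\pi$.
\end{thm}

\noindent
Here is the idea.  Let $s^3=t$ and let $r=(s-\alpha)/(s-\beta)$ for
suitable constants $\alpha,\beta$.  For unknowns $x,y\in k(s)$, the
condition that $rx^2$ and $y^2$ be proportional over $k(t)$ defines a
degenerate Enriques surface over $k(t)$.  A point of degree at most $2$
would make the ratios of the conjugates of $r$ into squares, and that
takes an extension of degree $4$.  The idempotents of
$k(s)\otimes_{k(t)}k(s)$ give a point of degree $3$.  They are killed
by the quadratic map $q(x)=\mathrm{Nm}(x)/x$.  So adding terms
$Aq(x)$ and $Bq(y)$, for constant matrices $A$ and $B$, preserves that
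point.  The $18$ entries of $A$ and $B$ suffice to make the fiber over
$t=1$ a very general Enriques surface.

\medskip\noindent
The degenerate surface, taken here with a cyclic triple cover, and the
plan of deforming it together with its point of degree $3$ are both
due to Starr.  The simplification comes from the equation and from the
map $q$.  In Section~3 of the arXiv version of \cite{Starr}, the
degenerate pencil is built from norm sheaves and a rational normal
curve.  Its multi-sections are controlled by the action of a wreath
product on $8+12+6$ strata, and then by Hilbert schemes.  All this is
replaced by Proposition~\ref{prop-nopoint}.  The deformation in
\cite{Starr} requires the degree of the trisection, a surjectivity
lemma for its linear system, and the splitting type of a direct image
of its ideal sheaf.  These are replaced by the identity
\eqref{eqn-e} and a change of coordinates, Lemma~\ref{lem-normal}.  No
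result of \cite{Starr} is used.  The argument also gives examples over
small fields, see Remark~\ref{rmk-small}.

\section{The construction for pairs of nets} \label{sec-nets}

\noindent
This section recalls the classical model of Enriques surfaces used in
\cite{Starr} and \cite{OS1}, and gives a criterion for (i) and (ii).
Denote by $k_0$ the algebraic closure in $k$ of the prime field.  A
point of $\AAA^n(k)$ is \emph{generic} if its coordinates are
algebraically independent over $k_0$.  Such a point lies in every
nonempty open subset defined over $k_0$.

\medskip\noindent
A \emph{net} is a triple $P$ of quadratic forms in three variables.
Denote by $\Bs(P)\subset\PP^2$ their common zero locus.  Pairs of nets
are parametrized by $\AAA^{36}$.  Let $Z\rightarrow\PP^2\times\PP^2$
be the $\PP^1$-bundle associated to $\OO(2,0)\oplus\OO(0,2)$.  Its
points are the tuples $(x,y,\lambda,\mu)$ with $x$, $y$ and
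$(\lambda,\mu)$ nonzero, modulo
$(x,y,\lambda,\mu)\sim(ax,by,\rho a^{-2}\lambda,\rho b^{-2}\mu)$.
Denote by $H_1,H_2$ the two hyperplane classes, and denote
$E_1=\{\lambda=0\}$, $E_2=\{\mu=0\}$ and $E=E_1+E_2$.  The
tautological class is $\xi=2H_1+E_1=2H_2+E_2$, and the canonical class
is $K_Z=-3H_1-3H_2-E$.  Therefore
\begin{equation} \label{eqn-can}
2(K_Z+3\xi)=E.
\end{equation}

\medskip\noindent
For a pair of nets $(P,Q)$, define
$$
X(P,Q)=\{\lambda P(x)=\mu Q(y)\}\subset Z,\qquad
Y(P,Q)=\{P(x)=Q(y)\}\subset\PP^5.
$$
A point $(x,y)$ of $\PP^2\times\PP^2$, over any field, lifts to
$X=X(P,Q)$ exactly when $P(x)$ and $Q(y)$ are linearly dependent.
Also,
$$
X\cap E\cong(\PP^2\times\Bs(Q))\sqcup(\Bs(P)\times\PP^2).
$$
The involution $(x,y)\mapsto(x,-y)$ of $Y=Y(P,Q)$ has fixed locus
$\Bs(P)\sqcup\Bs(Q)$.  Setting $\lambda=\mu=1$ identifies
$X\setminus E$ with the quotient of the complement of that locus.

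\medskip\noindent
Call the pair \emph{tame} if $\Bs(P)$ and $\Bs(Q)$ are finite and
$\dim Y=2$.  By the last paragraph, $X$ then has dimension $2$ and is
not contained in $E$.  Call the pair \emph{regular} if $\Bs(P)$ and
$\Bs(Q)$ are empty and $Y$ is a smooth surface.  Then $X$ misses $E$
and is the quotient of a K3 surface by a free involution, so it is an
Enriques surface.  Both conditions are open and defined over $k_0$.
Regular pairs exist.  Indeed, for distinct $c_1,\dots,c_6$, a point of
$\PP^5$ satisfying $\sum_j c_j^iz_j^2=0$ for $i=0,1,2$ has at least
four nonzero coordinates, by Vandermonde.  So it is not fixed by the
involution, and the Jacobian matrix has rank $3$ there.

\medskip\noindent
A general Enriques surface is $X(P,Q)$ for a regular pair, see
\cite{Cossec} and \cite{Liedtke}.  So a \emph{very general} Enriques
surface will mean $X(P,Q)$ for $(P,Q)$ generic, which excludes
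countably many hypersurfaces in $\AAA^{36}$.  One may equally use the
Grassmannian of \cite{Starr}, or any other parameter space $G$ over
$k_0$ dominated by $\AAA^{36}$.  This is because each $k_0$-embedding
$k_0(G)\rightarrow k$ extends to $k_0(\AAA^{36})$, by the hypothesis
on $k$.

\medskip\noindent
Now let $(P_t,Q_t)$ be a pair of nets whose coefficients are
polynomials in $t$ of degree at most $1$, and denote by
$(P_\infty,Q_\infty)$ the coefficient of $t$.  The homogenized
equations $\lambda P_t(x)=\mu Q_t(y)$ define
$\mc{X}\subset\PP^1\times Z$.  The projection
$\pi:\mc{X}\rightarrow\PP^1$ is projective, with fiber $X(P_c,Q_c)$
over $c$.

\begin{lem} \label{lem-model}
  If $(P_c,Q_c)$ is tame for every $c\in\PP^1(k)$ and regular for
  $c=1$, then $\pi$ is flat and satisfies \textup{(i)} and
  \textup{(ii)}.
\end{lem}

\begin{proof}
  The scheme $\mc{X}$ is cut out by three equations in a smooth
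  sixfold, and its fibers have dimension $2$.  So it is a local
  complete intersection of pure dimension $3$ with no vertical
  component, and $\pi$ is flat.  By openness the pair $(P_t,Q_t)$ is
  regular over $\overline{K}$, which gives (i).

  Adjunction and \eqref{eqn-can} give
  $\omega_\pi^{\otimes2}\cong\pi^*\OO(6)\otimes\OO_Z(E)|_{\mc{X}}$.
  The sheaf $\pi_*(\OO_Z(E)|_{\mc{X}})$ is torsion-free by flatness.
  It has rank $1$ because $E$ misses the generic fiber.  Its section
  $\lambda\mu$ vanishes nowhere on $\PP^1$, because $E$ contains no
  fiber of $\pi$.  So this sheaf is trivial, which gives (ii).
\end{proof}

\section{The construction for the cubic extension} \label{sec-cubic}

\noindent
Fix a primitive cube root of unity $\zeta$, and fix
$\alpha,\beta\in k_0$ such that $0,1,\alpha^3,\beta^3$ are distinct.
Identify a triple $x=(x_0,x_1,x_2)$ with the class of
$x_0+x_1s+x_2s^2$ modulo $s^3-t$, so that triples can be multiplied.
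Denote
$$
q_t(x)=(x_0^2-tx_1x_2,\ \ tx_2^2-x_0x_1,\ \ x_1^2-x_0x_2).
$$
For $3\times3$ matrices $A,B$ over $k$, define
\begin{equation} \label{eqn-pencil}
P_t(x)=(s-\alpha)x^2+A\,q_t(x),\qquad
Q_t(y)=(s-\beta)y^2+B\,q_t(y).
\end{equation}
These nets have degree at most $1$ in $t$.  Indeed, as a polynomial in
$s$ the product $(s-\alpha)x^2$ has the form
$\sum_{j=0}^5\gamma_js^j$, so its class is
$(\gamma_0+t\gamma_3,\gamma_1+t\gamma_4,\gamma_2+t\gamma_5)$.  Denote
by $\pi:\mc{X}\rightarrow\PP^1$ the associated family and by $X_K$ its
generic fiber, where $K=k(t)$.

\medskip\noindent
Suppose $u^3=t$, and denote $e(u)=(u^2,u,1)=u^2+us+s^2$.  Substitution
gives $q_t(e(u))=0$.  Since $(s-u)e(u)=s^3-u^3=0$, also
$s\,e(u)=u\,e(u)$ and $e(u)^2=3u^2e(u)$.  So, whatever $A$ and $B$ are,
\begin{equation} \label{eqn-e}
P_t(e(u))=3u^2(u-\alpha)\,e(u),\qquad
Q_t(e(u))=3u^2(u-\beta)\,e(u).
\end{equation}

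\begin{prop} \label{prop-nopoint}
  Let $\mf{o}$ be a valuation ring of $k$ containing $k_0$, with
  maximal ideal $\mf{m}$.  If the entries of $A$ and $B$ lie in
  $\mf{m}$, then $X_K(F)=\emptyset$ whenever $[F:K]\leq2$.
\end{prop}

\begin{proof}
  Denote $\kappa=\mf{o}/\mf{m}$.  The Gauss valuation of $K=k(t)$
  extends the valuation of $k$ and has residue field $\kappa(t)$.  It
  extends in turn to $F$, with a residue field $F'$ satisfying
  $[F':\kappa(t)]\leq[F:K]\leq2$, see \cite[\S\S2.2, 3.1, 3.2]{EP}.
  As $s^3-t$ remains irreducible over $F'$, the ring
  $L=F'[s]/(s^3-t)$ is a field, and $[L:\kappa(s)]\leq2$.

  Suppose that $X_K$ has an $F$-point, lying over $(x,y)$.  Scale each
  of $x,y$ to have integral coordinates, one of them a unit, and
  reduce modulo the maximal ideal.  This kills $A$ and $B$.  It gives
  nonzero $\bar{x},\bar{y}\in L$ such that $(s-\alpha)\bar{x}^2$ and
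  $(s-\beta)\bar{y}^2$ are linearly dependent over $F'$.  Thus
  $$
  r(s):=\frac{s-\alpha}{s-\beta}=d\,(\bar{y}/\bar{x})^2
  \qquad\text{for some nonzero } d\in F'.
  $$
  The automorphism $s\mapsto\zeta s$ of $L$ fixes $d$.  So
  $r(\zeta s)/r(s)$ and $r(\zeta^2s)/r(s)$ are squares in $L$.  But
  each of them has a simple zero at which the other has neither a zero
  nor a pole.  So they are independent modulo squares in $\kappa(s)$,
  and their square roots generate an extension of degree $4$.  This
  contradicts $[L:\kappa(s)]\leq2$.
\end{proof}

\begin{lem} \label{lem-tame}
  If $(A,B)\in\AAA^{18}(k)$ is generic, then $(P_c,Q_c)$ is tame for
  every $c\in\PP^1(k)$.
\end{lem}

\begin{proof}
  Because $\PP^1$ is proper, the conclusion is an open condition on
  $(A,B)$, defined over $k_0$.  So it is enough to check it for
  $A=B=0$.

  Let $c\neq0,\infty$.  Evaluation at the three cube roots $u_i$ of
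  $c$ gives coordinates in which $P_c=((u_i-\alpha)x_i^2)_i$ and
  $Q_c=((u_i-\beta)y_i^2)_i$.  At most one of the six coefficients
  vanishes.  So each net has at most one base point, and $Y(P_c,Q_c)$
  is a finite union of planes.

  For $c=0$ the nets are $ax^2$ and $by^2$ for units $a,b$ of
  $k[s]/(s^3)$.  The same holds for $c=\infty$, with $a=1-\alpha s$
  and $b=1-\beta s$, after reversing the order of the entries in all
  triples.  Units of $k[s]/(s^3)$ are squares, so linear substitutions
  reduce to $a=b=1$.  The only base point is then $s^2$.  The locus
  $(x-y)(x+y)=0$ is the union of the four planes
  $\{s^i\mid x-y,\ s^{3-i}\mid x+y\}$, for $0\leq i\leq3$.
\end{proof}

\begin{lem} \label{lem-normal}
  For every generic net $P$ there are $g\in\GL_3(k)$ and a matrix $A$
  such that $P(gx)=(s-\alpha)x^2+A\,q_1(x)$ modulo $s^3-1$.  The same
  holds with $\beta$ in place of $\alpha$.
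\end{lem}

\begin{proof}
  Work at $t=1$.  The vectors $e_i=e(\zeta^i)$, $i=0,1,2$, form a
  basis of $k^3$.  By \eqref{eqn-e}, each $w_i=(s-\alpha)e_i^2$ is a
  nonzero vector defined over $k_0$.  The condition $P(v)\in kw_i$
  therefore defines the intersection of two generic conics, which
  consists of four points, not all on a line.  Since $P$ has no base
  point, each of them has a representative $v$ with $P(v)=w_i$.  So
  the solutions of $P(v)=w_i$ span $k^3$, and there is a basis
  $v_0,v_1,v_2$ of $k^3$ with $P(v_i)=w_i$.

  Define $g$ by $ge_i=v_i$.  The three components of
  $P(gx)-(s-\alpha)x^2$ vanish at $e_0,e_1,e_2$.  The quadratic forms
  vanishing there make up a space of dimension $3$, and the components
  of $q_1$ are three independent elements of it.  So
  $P(gx)-(s-\alpha)x^2=A\,q_1(x)$ for some $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}} \label{subsec-proof}
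Let $(P,Q)$ be any generic pair of nets; one exists by the hypothesis
on $k$.  By Lemma~\ref{lem-normal} there are $g,h\in\GL_3(k)$ and
matrices $A,B$ for which the pencil \eqref{eqn-pencil} satisfies
$P_1=P\circ g$ and $Q_1=Q\circ h$.  So $(P_1,Q_1)$ is regular, and the
fiber of $\pi$ over $1$ is isomorphic to the given Enriques surface
$X(P,Q)$.

\medskip\noindent
The $36$ coefficients of $(P,Q)$ are algebraically independent over
$k_0$, and they lie in the field generated by the $36$ entries of
$A,B,g,h$.  So those entries are algebraically independent too, and
$(A,B)$ is generic.  By Lemmas~\ref{lem-tame} and~\ref{lem-model},
$\pi$ is flat and satisfies (i) and (ii).

\medskip\noindent
The entries of $A$ and $B$ generate a polynomial ring over $k_0$.  Its
localization at the origin, like every local subring of $k$, is
dominated by a valuation ring of $k$ \cite[\S3.1]{EP}.  So
Proposition~\ref{prop-nopoint} gives $M(K,X_K)\geq3$.  By
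\eqref{eqn-e}, the point $(e(u),e(u))$ lifts to a point of $X_K$ over
$K(u)$, where $u^3=t$.  Thus $M(K,X_K)=3$.

\medskip\noindent
Finally, fix $x\in\PP^2(K)$.  The nets $P_t$ and $Q_t$ have no base
points over $\overline{K}$, so they define finite morphisms
$\PP^2_K\rightarrow\PP^2_K$.  The fiber of $Q_t$ over $P_t(x)$ is an
intersection of two conics and has length $4$.  So it has a closed
point $y$ of degree prime to $3$.  The point $(x,y)$ lifts to $X_K$,
and therefore $I(K,X_K)=1$.  \qed

\begin{rmk} \label{rmk-small}
  A pencil satisfying (i)--(iii) exists over every algebraically
  closed field $k$ of characteristic $\neq2,3$ that is not algebraic
  over a finite field.  The pairs $(A,B)$ satisfying the hypotheses of
  Lemma~\ref{lem-model} form an open subset of $\AAA^{18}$, which is
  nonempty by the proof above, applied to a large extension of $k$.
  If $k\neq k_0$, choose $\mf{o}\supset k_0$ with $\mf{m}\neq0$.  Then
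  $\mf{m}^{\oplus18}$ is Zariski dense, so it meets this open subset,
  and the proof of (iii) applies.  If $k=\overline{\QQ}$, take
  $\alpha=2$ and $\beta=3$, let $\mf{o}$ lie over the prime $5$, and
  choose $(A,B)$ in the open subset with entries in $5\ZZ$.  The proof
  of Proposition~\ref{prop-nopoint} is unchanged, because
  $0,\alpha^3,\beta^3$ stay distinct modulo $5$.  This pencil is
  defined over $\QQ$.  Reduction modulo a prime is used for the same
  purpose in \cite{OS1} and \cite{OS2}.
\end{rmk}

\end{document}
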